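\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Dmax}{\mathcal D_{\rm max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Perfect quantum reflection from cliffs in any dimension:\\ existence, minimal depth and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A negative potential can keep a quantum particle on the half-line without any boundary condition. Andrade e Silva has constructed such an ``impassable cliff'', of inverse-square size and with energy unbounded from below. We show that every configuration space carries one. On any proper open subset of $\R^d$, however irregular, there is a smooth potential between $-C_d/\delta^2$ and $-1/\delta^2$, with $\delta$ the distance to the boundary, whose Hamiltonian is self-adjoint on its maximal domain. On any Riemannian manifold there is such a confining potential below any prescribed continuous function. We then find the minimal depth on the half-line: confinement with $-\gamma/x^2\le V\le0$ is possible exactly when $\gamma\ge\gamma_*\approx16.08$. The same depth suffices at a smooth compact boundary in every dimension. Finally, we show that for $d\ge4$ every bounded open set carries an impassable cliff with a \emph{positive} Hamiltonian, and that this statement is false for $d\le3$.
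\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A classical particle on a line is turned back only by a potential that rises to its energy. A wave is also turned back, in part, by a sudden drop, and many partial reflections can add up to a total one. Andrade e Silva \cite{AeS} used this effect to build a potential on the half-line that is nowhere positive, tends to $-\infty$ at the origin, and yet generates a unitary evolution with no boundary condition. In units where $H=-d^2/dx^2+V$, this ``impassable cliff'' has depth $\sup x^2|V|=49\pi^2\approx484$, and its bound-state energies tend to $-\infty$. The construction tunes a sequence of steps to the phase of one solution of an ordinary differential equation. In a region with a curved or fractal edge there is no such phase, so one might expect the phenomenon to be one-dimensional. We will see that it occurs on every configuration space.

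Confinement by oscillating potentials has long been known in one dimension, mainly at infinity \cite{RR,ET,AEM,RS}. In higher dimensions the standard criteria at a finite boundary rest on a barrier, such as $V\ge\frac34\delta^{-2}$, supplied by the potential or by the geometry \cite{BMS,NN,PRS}, or on comparison with a semibounded operator already known to be essentially self-adjoint \cite{Bru}. Nenciu and Nenciu \cite{NN}, who found the optimal barriers for smooth domains, point to coherent reflection as a further possibility and leave it aside. We are not aware of an earlier construction of negative confining potentials on general domains.

We begin by recalling the criteria for self-adjointness and introducing a local length scale on an incomplete space (Sec.~\ref{sec:time}). We then construct the cliff (Sec.~\ref{sec:cliff}). Theorem~\ref{thm:cliff} gives a confining potential of inverse-square size on every proper open subset of $\R^d$, with constants depending only on $d$. It also covers all Riemannian manifolds, including the metrically incomplete configuration spaces that motivate \cite{AeS}. No fine tuning is involved, since the cliff tolerates any perturbation bounded by $1/\delta^2$.

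Next we ask how shallow a cliff can be (Sec.~\ref{sec:depth}). Theorem~\ref{thm:line} gives the exact minimal depth on the half-line, which is about thirty times smaller than that of \cite{AeS}. Theorem~\ref{thm:smooth} carries this profile to smooth boundaries in any dimension. It also shows that no nonpositive potential of depth below $4+2\sqrt3$ confines there, so the inverse-square rate is optimal in every dimension.

Finally we turn to the spectrum (Sec.~\ref{sec:stable}). On the half-line every impassable cliff has energy unbounded from below. Theorem~\ref{thm:stable} shows that from dimension four onward this instability can always be avoided, at an arbitrarily small cost in ground-state energy. We close with the questions that remain open (Sec.~\ref{sec:conc}).

\section{Time evolution on an incomplete space}
\label{sec:time}

The configuration space $M$ is a smooth, connected, noncompact Riemannian manifold without boundary, of dimension $d\ge1$. It need not be complete. The main example is an open set $\Omega\subsetneq\R^d$, with $\delta(x)=\operatorname{dist}(x,\partial\Omega)$; a disconnected $\Omega$ is treated one component at a time. A limit \emph{at the ends} of $M$ is a limit as $x$ leaves every compact set. We set $\hbar=1$ and the mass equal to $1/2$, so that
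\begin{equation}
H=-\Delta+V,\qquad \Dmax=\{u\in L^2(M):Hu\in L^2(M)\}.
\end{equation}
Potentials are always real, measurable and locally bounded.

\subsection{Self-adjointness}

\begin{definition}[Confinement]
The potential $V$ is confining if $H$ is self-adjoint on $\Dmax$.
\end{definition}

This is the notion of dynamical closure used in \cite{AeS}. We need the following standard facts \cite[Secs.~X.1--X.3]{RS}. The operator $H$ on $\Dmax$ is the adjoint of $H$ on $C_c^\infty(M)$, and $\Dmax\subset W^{2,2}_{\rm loc}$ by elliptic regularity. Each of the following is equivalent to confinement:
\begin{itemize}
\item $H$ is essentially self-adjoint on $C_c^\infty(M)$;
\item $H$ is symmetric on $\Dmax$;
\item for some $\lambda>0$, the equation $Hu=i\lambda u$ has no nonzero solution in $L^2$.
\end{itemize}
If $H\ge0$ on $C_c^\infty(M)$, the last equation may be replaced by $Hu=-u$.

On the half-line, a potential vanishing for large $x$ is confining if and only if it is in the \emph{limit point case} at zero, meaning that some solution of $\psi''=V\psi$ is not square integrable near zero \cite{Weyl}. Otherwise it is in the \emph{limit circle case}.

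We will also use Caccioppoli's inequality, which follows from one integration by parts. For $u\in W^{2,2}_{\rm loc}$ and real Lipschitz $\chi$ of compact support,
\begin{equation}\label{cacc}
\int\chi^2|\nabla u|^2\le4\int|\nabla\chi|^2|u|^2+2\int\chi^2\big(\Re(\bar u\,Hu)-V|u|^2\big).
\end{equation}

\subsection{Length scales and packings}

Let $\epsilon_d\in(0,1)$ be a small dimensional constant, to be fixed in Sec.~\ref{subsec:well}.

\begin{definition}[Length scale]
A length scale is a positive $1$-Lipschitz function $\rho$ on $M$ such that, for each $x$, the exponential map at $x$ is a diffeomorphism from the ball of radius $\rho(x)$ onto $B(x,\rho(x))$, and the metric in these coordinates lies between $(1+\epsilon_d)^{-1}$ and $1+\epsilon_d$ times the Euclidean one.
\end{definition}

On $\Omega\subsetneq\R^d$ the distance $\delta$ is a length scale. On any $M$, there is a length scale below any function $r$ that has a positive lower bound on each compact set. Indeed, decrease $r$ until the balls $B(x,r(x))$ have the required coordinates, and put $\rho(x)=\inf_y\{r(y)+\operatorname{dist}(x,y)\}$.

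\begin{lemma}\label{lem:pack}
Let $\ell=\eta\rho$ with $0<\eta\le1/20$. There are disjoint balls $B_j=B(x_j,\ell_j)$, with $\ell_j=\ell(x_j)$, such that the balls $B_j^*=B(x_j,3\ell_j)$ form a locally finite cover of $M$ with multiplicity bounded in terms of $d$. On $B_j^*$ we have $\ell_j/2\le\ell\le2\ell_j$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(x,\ell(x))$. For every $x$ there is then a $j$ with $\operatorname{dist}(x,x_j)<\ell(x)+\ell_j\le2\ell_j+\eta\operatorname{dist}(x,x_j)$, so $x\in B_j^*$. If $B_j^*$ meets $B(x,\ell(x))$, the Lipschitz bound on $\ell$ gives $\ell_j\ge\ell(x)/2$ and $B_j\subset B(x,6\ell(x))$. Comparing volumes bounds the number of such $j$. The last claim is the Lipschitz bound again.
\end{proof}

The balls $B_j^*$ are nearly Euclidean, so they satisfy Poincar\'e's inequality. If $\bar v_j$ is the mean of $v$ for a probability measure on $B_j$ with density at most $A/\operatorname{vol}(B_j)$, then
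\begin{equation}\label{poinc}
\int_{B_j^*}|v-\bar v_j|^2\le C(d,A)\,\ell_j^2\int_{B_j^*}|\nabla v|^2 .
\end{equation}

\section{The impassable cliff in any dimension}
\label{sec:cliff}

Our strategy is to place in each ball $B_j$ a rescaled copy of one attractive well, chosen to bind exactly one state. The bound states lie far below zero energy and the remaining states lie far above it. A particle of finite energy therefore sits in a local spectral gap, whose width grows like $\ell^{-2}$ toward the edge. Wells and resonators are a familiar way of opening gaps in periodic media \cite{Kuc}. Here we need a version that requires no periodicity and holds at all scales at once.

\begin{theorem}\label{thm:cliff}
There is a constant $C_d$, depending only on $d$, with the following property. For every $M$ and every length scale $\rho$ on $M$, there is a smooth confining potential with
\begin{equation}
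-\frac{C_d}{\rho^2}\le V\le-\frac1{\rho^2}.
\end{equation}
Moreover, $V+\widetilde V$ is confining whenever $|\widetilde V|\le\rho^{-2}$.
\end{theorem}

Taking $\rho=\delta$ gives an inverse-square cliff on every open $\Omega\subsetneq\R^d$. Taking $\rho\le(1+|U|)^{-1/2}$ gives, on every $M$, a confining potential below any prescribed continuous function $U$.

In this section $c$ and $C$ denote positive constants depending only on $d$. In particular they do not depend on $\eta$, which will be fixed at the end.

\subsection{A single well}
\label{subsec:well}

\begin{lemma}\label{lem:well}
Let $\mathbb B$ be the unit ball of $\R^d$. There are $\theta>0$, a radial function $0\le w\in C_c^\infty(\mathbb B)$, and a nonzero radial Lipschitz function $\psi\ge0$ vanishing on $\partial\mathbb B$, such that for all $v\in W^{1,2}(\mathbb B)$,
\begin{equation}\label{well}
\min_{z\in\mathbb C}\int w|v-z|^2\le(1-2\theta)\int_{\mathbb B}|\nabla v|^2,
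\qquad
\int w\psi^2\ge(1+2\theta)\int_{\mathbb B}|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|x|$, and let $S_a$ be the sphere of radius $a<1$. Let $\psi$ equal $1$ for $r\le a$, be harmonic for $a<r<1$, and vanish at $r=1$. Then
\[
\int|\nabla\psi|^2=\Lambda_0(a)|S_a|,\qquad \Lambda_0(a)=\Big(a^{d-1}\int_a^1r^{1-d}dr\Big)^{-1}.
\]
If $v_\perp$ has zero mean on every sphere $S_r$, then
\begin{equation}\label{pwave}
\int_{\mathbb B}|\nabla v_\perp|^2\ge\Lambda_1(a)\int_{S_a}|v_\perp|^2,\qquad \Lambda_1(a)=\frac{d}{a\,(1+(d-1)a^d)} .
\end{equation}
To see this, expand in spherical harmonics. The angular eigenvalues are at least $d-1$, so it suffices to minimize $\int_0^1(p'^2+(d-1)p^2/r^2)\,r^{d-1}dr$ subject to $p(a)=1$. The minimizer is $r/a$ for $r<a$ and a multiple of $r^{1-d}+(d-1)r$ for $r>a$. The minimum is $a^{d-1}(p'(a^-)-p'(a^+))=a^{d-1}\Lambda_1(a)$. For $d=1$ the function $v_\perp$ is odd, and the same computation applies with $p(0)=0$.

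As $a\to0$, we have $a\Lambda_0\to\max(d-2,0)$ and $a\Lambda_1\to d$. We can therefore fix $a$ and $\alpha$ with $\Lambda_0(a)<\alpha<\Lambda_1(a)$. Let $w(r)\ge0$ be smooth and supported in $|r-a|<\epsilon$, with $\int w\,dr=\alpha$. As $\epsilon\to0$ we have $\int w\psi^2\to\alpha|S_a|$.

Write $v=v_0(r)+v_\perp$, where $v_0$ is the spherical mean. Applying Cauchy--Schwarz to $v_0(r)-v_0(a)$, and \eqref{pwave} on each sphere in the support of $w$, gives
\[
\int w|v-v_0(a)|^2\le C\epsilon\int|\nabla v_0|^2+\Big(\frac{\alpha}{\Lambda_1(a)}+C\epsilon\Big)\int|\nabla v_\perp|^2 .
\]
The two gradient integrals add up to $\int|\nabla v|^2$. Both inequalities in \eqref{well} follow for small $\epsilon$ and $\theta$.
\end{proof}

Take the balls of Lemma~\ref{lem:pack}. With $r=\operatorname{dist}(\cdot,x_j)$, define $w_j=\ell_j^{-2}w(r/\ell_j)$ and $\psi_j=\psi(r/\ell_j)$ on $B_j$, and extend them by zero. We fix $\epsilon_d$ so small that \eqref{well} holds for $w_j$ and $\psi_j$ on $B_j$, in the Riemannian metric, with $\theta$ in place of $2\theta$. The cliff is
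\begin{equation}\label{cliff}
V=V_1-\sum_jw_j ,
\end{equation}
where $V_1$ is any smooth function with $-2\rho^{-2}\le V_1\le-\rho^{-2}$. It satisfies the bounds of Theorem~\ref{thm:cliff} with $C_d=2+4\eta^{-2}\max w$.

\subsection{The gap}

Put
\[
\rho_1=\min(\rho,1),\qquad \lambda=\eta^{-2},\qquad k=\frac1{\eta\rho_1},\qquad \|v\|_k^2=\int\big(|\nabla v|^2+k^2|v|^2\big),
\]
so that $k^2=\max(\ell^{-2},\lambda)$. The form of $-\Delta+V+\widetilde V-i\lambda$ is
\[
\mathcal B(\phi,v)=Q(\phi,v)+\int(V_1+\widetilde V-i\lambda)\bar\phi v,\qquad
Q(\phi,v)=\int\Big(\nabla\bar\phi\cdot\nabla v-\sum_jw_j\bar\phi v\Big).
\]
The form $Q$ is indefinite. We recover positivity by reversing the sign of the bound-state component in the test function, a device known as $T$-coercivity \cite{BCZ}.

\begin{lemma}\label{lem:gap}
Let $\eta$ be small enough, depending only on $d$. For every compactly supported $v\in W^{1,2}(M)$ there is a compactly supported $\phi\in W^{1,2}(M)$ with
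\[
\|\phi\|_k\le C\|v\|_k,\qquad \Re\mathcal B(\phi,v)\ge c\|v\|_k^2 .
\]
\end{lemma}

\begin{proof}
Define
\[
v_-=\sum_ja_j\psi_j,\qquad a_j=\frac{\int w_jv}{\int w_j\psi_j},\qquad v_+=v-v_- .
\]
The sum is finite, and $|a_j|\le C\ell_j^{-d/2}\|v\|_{L^2(B_j)}$. Since $k\ge1/\ell$ and $k$ varies by a bounded factor on $B_j$, we get $\|v_\pm\|\le C\|v\|$ and $\|v_\pm\|_k\le C\|v\|_k$.

For each $j$ we have $\int w_jv_+=0$, so for $v_+$ the minimum in \eqref{well} is attained at $z=0$. Summing over the disjoint balls gives $Q(v_+,v_+)\ge\theta\int|\nabla v_+|^2$. Summing \eqref{poinc}, with density proportional to $w_j$, gives $\int\ell^{-2}|v_+|^2\le C\int|\nabla v_+|^2$. The second inequality in \eqref{well} gives $-Q(v_-,v_-)\ge\theta\int|\nabla v_-|^2$, and $\int\ell^{-2}|v_-|^2\le C\int|\nabla v_-|^2$ by scaling. The cross terms in $Q(v_+-v_-,v)$ have purely imaginary sum, so
\[
\Re Q(v_+-v_-,v)=Q(v_+,v_+)-Q(v_-,v_-)\ge c\int\big(|\nabla v|^2+\ell^{-2}|v|^2\big).
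\]

Now take $\phi=v_+-v_--iKv$ with $K>0$. We have $\Re\mathcal B(-iKv,v)=K\lambda\|v\|^2$ and $|V_1+\widetilde V|\le3\eta^2k^2$. Hence
\[
\Re\mathcal B(\phi,v)\ge c\int\big(|\nabla v|^2+\ell^{-2}|v|^2\big)+(K-C)\lambda\|v\|^2-C\eta^2\|v\|_k^2 .
\]
Choose $K=C+1$, and then $\eta$ small.
\end{proof}

\subsection{Dynamical closure}

We finish the proof of Theorem~\ref{thm:cliff} with a weighted estimate in the manner of Combes--Thomas and Agmon \cite{CT,Ag}.

Let $D(x)$ be the distance from a fixed point $o$ for the length element $ds/\rho_1$. In this metric, a path of length less than $1/3$ starting at $x$ stays in the compact ball $\overline B(x,\rho_1(x)/2)$. The metric is therefore complete, and $D\to\infty$ at the ends by the Hopf--Rinow theorem for length spaces. Set $f=\rho_1(o)e^{-D}$. Since $|\nabla\log\rho_1|\le1/\rho_1$, we have $f\le\rho_1$. Thus
\begin{equation}\label{weight}
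|\nabla f|\le\eta kf\le1 ,
\end{equation}
and the functions $f_n=\max(f-1/n,0)$ have compact support.

Let $u\in L^2$ solve $(-\Delta+V+\widetilde V)u=i\lambda u$. Since $|V+\widetilde V|\le Ck^2$, inequality \eqref{cacc} with $\chi=f_n$, together with \eqref{weight}, shows that
\[
N^2:=\int f^2\big(|\nabla u|^2+k^2|u|^2\big)<\infty .
\]
For compactly supported $\phi\in W^{1,2}$ the equation gives $\mathcal B(f_n\phi,u)=0$. Subtracting this from $\mathcal B(\phi,f_nu)$, we find
\[
|\mathcal B(\phi,f_nu)|=\Big|\int\nabla f_n\cdot\big(u\nabla\bar\phi-\bar\phi\nabla u\big)\Big|\le\eta N\|\phi\|_k .
\]
Lemma~\ref{lem:gap} now gives $\|f_nu\|_k\le C\eta N$. Using \eqref{weight} once more,
\[
\Big(\int f_n^2\big(|\nabla u|^2+k^2|u|^2\big)\Big)^{1/2}\le\|f_nu\|_k+\eta N\le(C+1)\eta N .
\]
Letting $n\to\infty$ yields $N\le(C+1)\eta N$. We fix $\eta$, depending only on $d$, so that also $(C+1)\eta<1$. Then $N=0$, so $u=0$ and $V+\widetilde V$ is confining. \qed

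\section{Minimal depth}
\label{sec:depth}

We say that $V$ has \emph{depth at most} $\gamma$ if $-\gamma/\delta^2\le V\le0$ near the boundary. In this section we ask how small $\gamma$ can be for a confining potential.

\subsection{The half-line}

Write $x=e^{-t}$, $V=-q(t)/x^2$ and $\psi=x^{-1/2}z(t)$. The equation $\psi''=V\psi$ becomes a damped oscillator with variable stiffness,
\begin{equation}\label{osc}
\ddot z+2\dot z+\big(q(t)+\tfrac34\big)z=0,\qquad \int_0^1|\psi|^2dx=\int_0^\infty|z|^2dt .
\end{equation}
A cliff is thus a way of pumping this oscillator hard enough to offset the damping. The best one can do is to make the spring as soft as possible while $|z|$ grows and as stiff as possible while $|z|$ shrinks. This worst-case switching law, and the use of its closed orbit as a Lyapunov function, come from the theory of absolute stability \cite{PR,HM}.

\begin{theorem}\label{thm:line}
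Let $\omega\approx3.978$ be the unique positive solution of
\begin{equation}\label{omega}
\sqrt{1+\omega^2}\,\exp\Big(-\frac{\pi-\arctan\omega}{\omega}\Big)=\frac{3\sqrt3}{2},
\end{equation}
and let $\gamma_*=\omega^2+\frac14\approx16.08$.
\begin{enumerate}
\item[(a)] No potential on the half-line of depth at most $\gamma<\gamma_*$ is confining.
\item[(b)] There is a smooth confining potential with $-\gamma_*/x^2\le V\le0$ that vanishes for large $x$ and tends to $-\infty$ as $x\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The left side of \eqref{omega} increases from $0$ to $\infty$, so $\omega$ is well defined.

\emph{The extremal orbit.} Start from $(z,\dot z)=(0,1)$ with $q=0$. Then $z=e^{-t/2}-e^{-3t/2}$ increases until $t=\log3$, where it equals $z_0=2/(3\sqrt3)$. Now switch to $q=\gamma_*$. After a further time $s$,
\[
z=z_0e^{-s}\Big(\cos\omega s+\frac{\sin\omega s}{\omega}\Big).
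\]
This decreases to zero at $s_*=(\pi-\arctan\omega)/\omega$, where $\dot z=-z_0\sqrt{1+\omega^2}\,e^{-s_*}=-1$ by \eqref{omega}. Repeating the two stages gives a periodic coefficient $q_{\rm per}$ and a nonzero periodic solution $z_{\rm per}$.

\emph{A Lyapunov function.} In the plane of $(z,y)=(z,\dot z)$, let $q_*=0$ where $zy\ge0$ and $q_*=\gamma_*$ where $zy<0$. The periodic solution follows the vector field $X=(y,-2y-(q_*+\frac34)z)$. Its polar angle has derivative $-\Theta/(z^2+y^2)$, where
\[
\Theta=y^2+2zy+(q_*+\tfrac34)z^2
\]
is comparable to $z^2+y^2$. The orbit is therefore a closed curve that meets each ray from the origin once, transversally. It is a $C^1$ curve, because $X$ is continuous across $z=0$ and vertical on both sides of $y=0$.

Let $\mathcal N(z,y)$ be homogeneous of degree two and equal to $1$ on the orbit. It is $C^1$ and comparable to $z^2+y^2$. From $X\cdot\nabla\mathcal N=0$ and Euler's identity we get $\partial_y\mathcal N=2\mathcal Ny/\Theta$. Along any nonzero real solution of \eqref{osc}, therefore,
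\begin{equation}\label{lyap}
\frac{d\mathcal N}{dt}=\frac{2\mathcal N}{\Theta}\,(q_*-q)\,z\dot z\qquad\text{almost everywhere.}
\end{equation}
This is nonpositive whenever $0\le q\le\gamma_*$. The forward propagators of \eqref{osc} are thus bounded uniformly over all such $q$.

\emph{Part (a).} By rescaling $x$ we may assume $0\le q\le\gamma$ for all $t\ge0$. Then $z$ and $\dot z$ are bounded. Since $\gamma<\gamma_*$, integrating \eqref{lyap} shows that the negative part of $z\dot z$ is integrable. The integrals $\int_0^Tz\dot z\,dt$ are bounded, so $z\dot z\in L^1(0,\infty)$. Multiplying \eqref{osc} by $\dot z$ and by $z$ gives
\begin{align*}
2\int_0^T\dot z^2&=-\Big[\tfrac12\dot z^2\Big]_0^T-\int_0^T(q+\tfrac34)z\dot z,\\
\int_0^T(q+\tfrac34)z^2&=\int_0^T\dot z^2-\Big[z\dot z+z^2\Big]_0^T .
\end{align*}
The first identity shows $\dot z\in L^2$, and the second then shows $z\in L^2$. This is the limit circle case.

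\emph{Part (b).} Given a small $\epsilon>0$, smooth out the jumps of $q_{\rm per}$ and raise it slightly where it vanishes. This produces a smooth $q:\R\to[0,\gamma_*]$ with $q=0$ for $t\le-1$, $q\ge\epsilon/(1+t^2)$ for $t\ge0$, and $\int_0^\infty|q-q_{\rm per}|\le2\epsilon$. The corresponding potential has the stated bounds and tends to $-\infty$. Let $z$ solve \eqref{osc} with the initial data of $z_{\rm per}$. The difference $z-z_{\rm per}$ solves \eqref{osc} with forcing $(q_{\rm per}-q)z_{\rm per}$, so Duhamel's formula and the propagator bound give $\sup_{t\ge0}|z-z_{\rm per}|\le C\epsilon$. For small $\epsilon$ it follows that $z\notin L^2$, which is the limit point case.
\end{proof}

\subsection{Smooth boundaries}

At a flat boundary, a profile $v(\delta)$ can be analyzed by separating variables. Curvature couples the tangential modes, and a lower bound on the energy is not available to control the coupling. Nevertheless, Weyl's criterion remains exact.

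\begin{theorem}\label{thm:smooth}
Let $M$ be the interior of a smooth compact Riemannian manifold with nonempty boundary $\Sigma$, and let $\delta$ be the distance to $\Sigma$.
\begin{enumerate}
\item[(a)] Suppose $V=v(\delta)$ near $\Sigma$, with $x^2v(x)$ bounded. Then $V$ is confining if and only if $v$ is in the limit point case at zero.
\item[(b)] No potential of depth at most $\gamma<4+2\sqrt3$ is confining, whatever its dependence on the tangential variables.
\end{enumerate}
\end{theorem}

By (a) and Theorem~\ref{thm:line}, there is a smooth cliff of depth $\gamma_*$ on every such $M$, and $\gamma_*$ is the minimal depth among functions of $\delta$.

\begin{proof}
Use coordinates $(0,x_0)\times\Sigma$ near the boundary, with $x=\delta$, and multiply wavefunctions by the square root of the volume density. Then $-\Delta$ becomes $-\partial_x^2+L_x$ on $L^2(dx\,d\Sigma)$. Here $L_x$ is a real symmetric elliptic operator of second order on $\Sigma$, smooth in $x\in[0,x_0]$. Adding a constant to $H$ and absorbing it in $L_x$, we may assume $L_x\ge1$ and $\pm\partial_xL_x\le CL_x$ as forms.

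\emph{Part (a).} Let $H_1=-\partial_x^2+v$ on the half-line, with $v$ set to zero for $x>x_0$. In the limit circle case, take two independent real solutions of $H_1\psi=0$, cut them off away from $x=0$, and regard them as constant along $\Sigma$. The resulting functions $u_1,u_2$ lie in $\Dmax$. The difference $\langle u_1,Hu_2\rangle-\langle Hu_1,u_2\rangle$ is $\pm|\Sigma|$ times the Wronskian, so $H$ is not symmetric.

In the limit point case we show that $\Im\langle u,Hu\rangle=0$ for all $u\in\Dmax$. Subtracting a compactly supported $W^{2,2}$ function does not change this quantity, so we may assume that $u$ is supported in $x<x_0/2$. Inequality \eqref{cacc} with $\chi=\max(\delta-1/n,0)$ gives $\delta\nabla u\in L^2$. Hence
\begin{equation}\label{dom}
\int_0^{x_0}x\,\|u(x)\|_{L^2(\Sigma)}\|u(x)\|_{W^{1,2}(\Sigma)}\,dx<\infty .
\end{equation}
Let $R=(1+\epsilon L_0)^{-1}$. For fixed $\epsilon$ the operators $RL_x$ are uniformly bounded, so $H_1Ru=RHu-RL_xu$ is in $L^2$. Expand $Ru$ in an orthonormal basis of $L^2(\Sigma)$. Since $H_1$ is self-adjoint on its maximal domain, $\langle Ru,H_1Ru\rangle$ is real. Thus
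\begin{equation}\label{flux}
\Im\langle Ru,RHu\rangle=\int_0^{x_0}\Im\langle Ru,RL_xu\rangle_\Sigma\,dx .
\end{equation}
We have $RL_x-L_xR=\epsilon R[L_x,L_0]R$, and $[L_x,L_0]=[L_x-L_0,L_0]$ is an operator of order at most three whose coefficients are $O(x)$ with all their derivatives. Since $\langle Ru,L_xRu\rangle_\Sigma$ is real, the integrand in \eqref{flux} is bounded by
\[
Cx\,\epsilon\|R^2u\|_{W^{2,2}(\Sigma)}\|Ru\|_{W^{1,2}(\Sigma)}\le Cx\,\|u\|_{L^2(\Sigma)}\|u\|_{W^{1,2}(\Sigma)},
\]
uniformly in $\epsilon$. For almost every $x$ we have $u(x)\in W^{2,2}(\Sigma)$, and the integrand tends to $\Im\langle u,L_xu\rangle_\Sigma=0$ as $\epsilon\to0$. By \eqref{dom} and dominated convergence, $\Im\langle u,Hu\rangle=0$.

\emph{Part (b).} We may assume $\gamma\ge1$. Put $b=\gamma/2$, so that $b^2<4b-1$, and let $H_b=-\Delta-b/\delta^2$. The profile $-b/x^2$ is in the limit circle case, so $H_b$ is not essentially self-adjoint, by (a).

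Let $\phi\in C_c^\infty(M)$ be supported in a thin collar. Write $\phi=x^{3/2}f$ and $x=e^{-t}$. Then
\[
H_b\phi=x^{-1/2}(Sf+2\dot f),\qquad S=-\partial_t^2+A-b-\tfrac34,\qquad A=x^2L_x .
\]
Given $\epsilon>0$, we have $-\dot A=2A+x^3\partial_xL_x\ge2(1-\epsilon)A$ if the collar is thin enough. With the norms of $f$ taken in $L^2(dt\,d\Sigma)$, integration by parts gives the Rellich inequality
\begin{align*}
\|H_b\phi\|^2&=\|Sf\|^2+4\|\dot f\|^2-2\langle f,\dot Af\rangle\\
&\ge(1-\epsilon)\big(\|Sf\|^2+4\langle f,(S+b+\tfrac34)f\rangle\big)\\
&=(1-\epsilon)\big(\|(S+2)f\|^2+(4b-1)\|f\|^2\big)\\
&\ge(1-\epsilon)(4b-1)\|\phi/\delta^2\|^2 .
\end{align*}
Near $\Sigma$ we have $|V+b/\delta^2|\le b/\delta^2$. For general $\phi\in C_c^\infty(M)$, apply the inequality to $\chi\phi$, where $0\le\chi\le1$ equals $1$ near $\Sigma$ and is supported in the collar. The commutator $[H_b,\chi]$ is of first order with compactly supported coefficients, so by \eqref{cacc} it has relative bound zero with respect to $H_b$. Taking $\epsilon$ small, we obtain
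\[
\|(H-H_b)\phi\|\le a\|H_b\phi\|+C\|\phi\|,\qquad a<1 .
\]
By the symmetric form of the Kato--Rellich theorem \cite[Theorem~X.13]{RS}, such a bound implies that $H$ is essentially self-adjoint on $C_c^\infty(M)$ if and only if $H_b$ is. Hence $V$ is not confining.
\end{proof}

\section{Spectrum and stability}
\label{sec:stable}

The cliff of \cite{AeS} has states of arbitrarily negative energy, and so does \eqref{cliff} when $\inf\rho=0$. In this section we ask whether that is a necessary price for confinement by attraction.

\subsection{An obstruction in low dimensions}

\begin{proposition}\label{prop:low}
Let $\Omega$ be an interval with a finite endpoint, or a domain in $\R^2$ or $\R^3$ with an isolated boundary point. If $V\le0$ is confining on $\Omega$, then $H$ is unbounded from below.
\end{proposition}

\begin{proof}
Put the boundary point at the origin; for $d=1$, consider only $x>0$. Suppose that $H+\lambda\ge1$ for some $\lambda>0$. For small $R$, solve $(H+\lambda)h=0$ in $\epsilon<|x|<R$, with $h=0$ on the outer sphere and $h=1$ on the inner one. The solution is positive by the maximum principle. Normalize it at a fixed point and let $\epsilon\to0$. Harnack's inequality and elliptic estimates give a positive solution $h_R$ on $0<|x|<R$ that vanishes at $|x|=R$.

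Since $V\le0$, we have $\Delta h_R\le\lambda h_R$. For $d\ge2$, a nonnegative function satisfying this inequality in a punctured ball is in $L^p$ near the center for all $p<d/(d-2)$ \cite{BL}. For $d=1$, the ratio $h_R/\cosh(\sqrt\lambda x)$ is a positive concave function of $\tanh(\sqrt\lambda x)$, and is therefore bounded. For $d\le3$, then, $h_R$ is square integrable near the origin.

The flux $\int_{|x|=r}(h_R\partial_rh_{2R}-h_{2R}\partial_rh_R)$ is independent of $r$, and at $r=R$ it is nonzero by Hopf's lemma. Cutting off $h_R$ and $h_{2R}$ away from the origin thus gives two elements of $\Dmax$ on which $H$ is not symmetric.
\end{proof}

The argument fails for $d\ge4$ because $r^{2-d}$ is no longer locally square integrable. This suggests a second mechanism of confinement. A very small well on the verge of binding has a zero-energy state with tail $r^{2-d}$. For $d\ge4$ it can store a large probability while coupling only weakly to its surroundings, and it creates no deep level. Enough of these traps should delay the particle so often that it never reaches the edge. The next theorem confirms this.

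\begin{theorem}\label{thm:stable}
Let $d\ge4$, and let $U$ be a continuous potential on $M$ with $-\Delta+U\ge E_0$ on $C_c^\infty(M)$. For every $E<E_0$ there is a smooth confining potential $V\le U$ with $H\ge E$.
\end{theorem}

\begin{corollary}\label{cor:stable}
Let $d\ge4$, let $\Omega\subset\R^d$ be any bounded open set, and let $E$ be smaller than its lowest Dirichlet eigenvalue $\lambda_1>0$. There is a smooth confining potential $V<0$ on $\Omega$ that tends to $-\infty$ as $\delta\to0$ and satisfies $H\ge E$. For each $d\le3$ there are bounded domains on which no nonpositive confining potential gives a Hamiltonian bounded from below.
\end{corollary}

\begin{proof}
Choose $\delta_n\downarrow0$ with $|\{x\in\Omega:\delta<\delta_n\}|^{2/d}\le2^{-n}$, and set
\[
U=-\epsilon\Big(1+\sum_n\max(1-\delta/\delta_n,0)\Big).
\]
Then $U\to-\infty$ as $\delta\to0$, and $\|U\|_{d/2}=O(\epsilon)$. Sobolev's inequality gives $-\Delta+U\ge(1-O(\epsilon))\lambda_1$, so Theorem~\ref{thm:stable} applies for small $\epsilon$. The last claim is Proposition~\ref{prop:low}.
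\end{proof}

The rest of this section proves Theorem~\ref{thm:stable}. We lower $U$ slightly to make it smooth, subtract $E$, and change the unit of length. We may then assume that
\[
P:=-\Delta+U\ge2 ,
\]
and we seek a confining $V\le U$ with $H\ge0$. The constants $c$ and $C$, and those implicit in the comparability sign $\asymp$, again depend only on $d$.

\subsection{A reference state}

We first find how much attraction can be added to $P$ without losing positivity. The following lemma is a version of the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}.

\begin{lemma}\label{lem:ref}
There are smooth functions $h_0>0$ and $\tau$ on $M$, with $\tau\to+\infty$ at the ends, such that
\[
m:=\frac{Ph_0}{h_0}\ge1+|\nabla\tau|^2 .
\]
\end{lemma}

\begin{proof}
Let $P'=P-1\ge1$, and fix a nonzero $0\le f\in C_c^\infty(M)$. Exhaust $M$ by smooth relatively compact domains $\Omega_n\supset\operatorname{supp}f$. Let $y_n$ solve $P'y_n=f$ in $\Omega_n$ with Dirichlet conditions, and extend it by zero. The $y_n$ increase by the maximum principle and are bounded in $L^2$. They therefore converge locally uniformly to a smooth $h_1>0$ with $P'h_1=f$. The function $s_n=1-y_n/h_1$ takes values in $(0,1]$, equals $1$ outside $\Omega_n$, and tends to zero locally uniformly. Passing to a subsequence, we may assume that $\sum_ns_n$ converges locally uniformly.

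Let $G$ be smooth and concave, with $G(s)=2s$ for $s\le1/4$ and $G(s)=1$ for $s\ge3/4$. Then $h_1G(s_n)$ is smooth, and it equals $h_1$ near the complement of $\Omega_n$. In $\Omega_n$ we have $P'(h_1s_n)=0$, and hence
\[
P'\big(h_1G(s_n)\big)=\big(G(s_n)-s_nG'(s_n)\big)f-h_1G''(s_n)|\nabla s_n|^2\ge0 .
\]
Put $h_2=h_1\sum_nG(s_n)$. On any relatively compact set, all but finitely many terms equal $2h_1s_n$ and are annihilated by $P'$. So $h_2$ is smooth and $P'h_2\ge0$. Also $h_2/h_1\ge n$ outside $\Omega_n$.

Take $h_0=\sqrt{h_1h_2}$ and $\tau=\frac12\log(h_2/h_1)$. Direct differentiation gives
\[
\frac{P'h_0}{h_0}=\frac12\Big(\frac{P'h_1}{h_1}+\frac{P'h_2}{h_2}\Big)+|\nabla\tau|^2\ge|\nabla\tau|^2 .\qedhere
\]
\end{proof}

Let $d\mu_0=h_0^2\,d{\rm vol}$ and $\mathcal L=-h_0^{-2}\operatorname{div}(h_0^2\nabla\,\cdot\,)$. For any smooth $g$,
\begin{equation}\label{gst}
P(h_0g)=h_0(\mathcal Lg+mg).
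\end{equation}

\subsection{The traps}

Fix a $1$-Lipschitz function $0<\kappa\le1$ that tends to zero at the ends. Apply Lemma~\ref{lem:pack} with $\eta=1/20$ and a length scale so small that:
\begin{enumerate}
\item[(i)] $m$ and $h_0^2$ vary by at most a factor $2$ on each $B_j^*$;
\item[(ii)] $\ell^2m\le\kappa^2$;
\item[(iii)] on $B_j\setminus\{x_j\}$ there is a solution of $\mathcal L\Gamma_j=0$ such that, with $r=\operatorname{dist}(\cdot,x_j)$,
\[
\tfrac12(\ell_j/r)^{d-2}\le\Gamma_j\le2(\ell_j/r)^{d-2},\qquad|\nabla\Gamma_j|\asymp\Gamma_j/r .
\]
\end{enumerate}
For (iii) we use local fundamental solutions of $\mathcal L$. Suitably normalized, they equal $r^{2-d}(1+o(1))$ and have gradient of length $(d-2)r^{1-d}(1+o(1))$ as $r\to0$, uniformly for poles in a compact set \cite[Ch.~III]{Mir}.

Consider one ball $B=B_j$, and write $\Gamma=\Gamma_j$ and $m_j=m(x_j)$. Put $t_0=2^d$ and $\nu=2/(d-2)$. For $t\ge t_0$, the set $\{\Gamma=t\}$ is a smooth closed hypersurface inside $r<\ell_j/2$, on which $|\nabla\Gamma|^2\asymp\ell_j^{-2}t^{2+\nu}$. Define the flux and the level-set mean by
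\[
\Phi=\int_{\Gamma=t}|\nabla\Gamma|\,h_0^2\,dS,\qquad
\langle\phi\rangle_t=\frac1\Phi\int_{\Gamma=t}\phi\,|\nabla\Gamma|\,h_0^2\,dS .
\]
The flux is independent of $t$ because $\mathcal L\Gamma=0$. By the coarea formula and (iii),
\begin{equation}\label{Phi}
\Phi=\frac1{7t_0}\int_{t_0<\Gamma<8t_0}|\nabla\Gamma|^2d\mu_0\asymp\frac{\mu_0(B)}{\ell_j^2},
\end{equation}
and for $\phi\ge0$,
\begin{equation}\label{coarea}
\int_{\Gamma>t_0}\phi\,d\mu_0\asymp\mu_0(B)\int_{t_0}^\infty\langle\phi\rangle_t\,t^{-2-\nu}dt .
\end{equation}

The trap has a strength $b$ and a cutoff $T$, defined by
\begin{equation}\label{tune}
b=\beta m_j\ell_j^2,\qquad b^2\int_{2t_0}^Tt^{-\nu}dt=m_j ,
\end{equation}
where $\beta\in(0,1)$ is fixed below. By (ii), $b\le1$. The equation for $T$ has a solution because $\nu\le1$. This is where the hypothesis $d\ge4$ enters.

Choose a smooth $F$ that vanishes for $t\le t_0$, with $0\le F'\le1$, $F'=1$ on $[2t_0,T]$ and $F'=0$ for $t\ge2T$. We also require $F''\le1$ on $[t_0,2t_0]$ and $F''\le0$ elsewhere. Set $g=1+bF(\Gamma)$ in each ball, and $g=1$ outside the balls. This function is smooth, since it is constant near each $x_j$. In $B$,
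\[
\mathcal Lg=-bF''(\Gamma)|\nabla\Gamma|^2\ge-Cb\,\ell_j^{-2}=-C\beta m_j .
\]
We fix $\beta$, depending only on $d$, so that $\mathcal Lg\ge-m$. The cliff is
\begin{equation}
V=\frac{\Delta h}{h},\qquad h=h_0g .
\end{equation}
By \eqref{gst} and $g\ge1$ we have $Ph\ge0$, so $V=U-Ph/h\le U$. Moreover $H(hs)=-h^{-1}\operatorname{div}(h^2\nabla s)$, which shows that $H\ge0$ on $C_c^\infty(M)$.

It remains to exclude a nonzero real solution $u=hs\in L^2$ of $Hu=-u$. With $d\mu=h^2d{\rm vol}$, such an $s$ is smooth and satisfies
\begin{equation}\label{seq}
\operatorname{div}(h^2\nabla s)=h^2s,\qquad s\in L^2(\mu).
\end{equation}
The next lemma says that a trap multiplies the probability of such a solution by a factor of order $m_j$ or more.

\begin{lemma}\label{lem:trap}
Let $s$ satisfy \eqref{seq}, and let $\bar s_j=t_0^{-1}\int_{t_0}^{2t_0}\langle s\rangle_t\,dt$. Then
\[
m_j\,\mu_0(B_j)\,\bar s_j^{\,2}\le C\int_{B_j}s^2d\mu .
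\]
\end{lemma}

\begin{proof}
Write $\mathcal M=m_j\mu_0(B)$, $I=\int_Bs^2d\mu$, $\sigma(t)=\langle s\rangle_t$ and $g(t)=1+bF(t)$. Since $F\le\min(t,2T)$, equations \eqref{coarea} and \eqref{tune} give
\[
\mu(B)\le C\mu_0(B)\Big(1+b^2\int_{2t_0}^Tt^{-\nu}dt\Big)\le C\mathcal M .
\]
The divergence theorem and $\mathcal L\Gamma=0$ give $\Phi\,\sigma'(t)=-\int_{\Gamma=t}h_0^2\,\partial_ns\,dS$, where $n$ is the outer normal of $\{\Gamma>t\}$. The function $g$ is constant on this surface, so \eqref{seq} yields
\[
\Phi\,g(t)^2\sigma'(t)=-\int_{\Gamma>t}s\,d\mu .
\]
The right side is at most $C(\mathcal MI)^{1/2}$ in absolute value. On $[2t_0,T]$ we have $g\ge1+b(t-2t_0)$, so $\int_{t_0}^Tg^{-2}dt\le C/b$. Also $b\Phi\asymp\mathcal M$ by \eqref{Phi}. The oscillation of $\sigma$ on $[t_0,T]$ is therefore at most $C(I/\mathcal M)^{1/2}$.

On the other hand, $\langle s^2\rangle_t\ge\sigma(t)^2$, and $g\ge cbt$ on $[2t_0,T]$. By \eqref{coarea} and \eqref{tune},
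\[
I\ge c\,\mu_0(B)\,b^2\int_{2t_0}^T\sigma(t)^2\,t^{-\nu}dt\ge c\,\mathcal M\min_{[2t_0,T]}\sigma^2 .
\]
The two estimates together give $\sigma^2\le CI/\mathcal M$ throughout $[t_0,T]$.
\end{proof}

\subsection{Dynamical closure}

For real Lipschitz $\chi$ of compact support, testing \eqref{seq} against $\chi^2s$ gives
\begin{equation}\label{ims}
\int\big(|\nabla(\chi s)|^2+\chi^2s^2\big)d\mu=\int|\nabla\chi|^2s^2d\mu .
\end{equation}
Taking $\chi=\max(\kappa-1/n,0)$ shows that $\int\kappa^2|\nabla s|^2d\mu\le4\int s^2d\mu$.

The number $\bar s_j$ is the mean of $s$ for the probability measure $(t_0\Phi)^{-1}|\nabla\Gamma|^2d\mu_0$ on $\{t_0<\Gamma<2t_0\}$. Its density is at most $C/\operatorname{vol}(B_j)$, so \eqref{poinc} applies. Using (i), (ii), Lemma~\ref{lem:trap} and $\mu_0\le\mu$, we find
\[
\int_{B_j^*}m\,s^2d\mu_0\le C\int_{B_j^*}\kappa^2|\nabla s|^2d\mu+C\int_{B_j}s^2d\mu .
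\]
Summing over $j$ gives
\begin{equation}\label{gain}
\int_Mm\,s^2d\mu_0<\infty .
\end{equation}

We now modify $\tau$ so that it is constant on each trap. Let $0\le\xi_j\le1$ equal $1$ on $B(x_j,\ell_j/2)$ and be supported in $B_j$, with $|\nabla\xi_j|\le3/\ell_j$. Put
\[
\tilde\tau=\tau+\sum_j\xi_j\big(\tau(x_j)-\tau\big).
\]
On $B_j$ we have $|\tau-\tau(x_j)|\le\ell_j\sqrt{2m_j}\le\sqrt2$. Hence $\tilde\tau\to+\infty$ at the ends and $|\nabla\tilde\tau|^2\le Cm$. Moreover, $\nabla\tilde\tau$ vanishes wherever $g\ne1$.

Take $\chi_n=\chi_0(\tilde\tau/n)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,1]$ and zero on $[2,\infty)$. By \eqref{ims} and \eqref{gain},
\[
\int\chi_n^2s^2d\mu\le\frac C{n^2}\int_Mm\,s^2d\mu_0\longrightarrow0 .
\]
Since $\chi_n\to1$ pointwise, $s=0$. Thus $V$ is confining, and the bound $H\ge0$ extends from $C_c^\infty(M)$ to $\Dmax$ by closure. This proves Theorem~\ref{thm:stable}. \qed

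\section{Conclusion}
\label{sec:conc}

We have shown that attraction alone can close the quantum dynamics on any Riemannian configuration space. On open subsets of $\R^d$ an inverse-square cliff always suffices, with no assumption on the boundary, and at a smooth boundary no slower divergence does. On the half-line the minimal depth is exactly $\gamma_*$. In dimension four and higher, the cliff can be chosen so that the energy stays bounded from below.

Two different mechanisms are at work. In Sec.~\ref{sec:cliff} the wells bind deeply, and the particle is reflected by a widening gap. In Sec.~\ref{sec:stable} the wells are on the verge of binding, and they act by storing probability. The second mechanism resembles the effect of small resonators in composite media \cite{KK}, which change the effective coefficients seen by a wave. Here the effect grows without bound toward the edge and removes the need for a boundary condition.

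Two questions are left open. At a smooth boundary in dimension $d\ge2$, we know only that the minimal depth among all potentials lies between $4+2\sqrt3\approx7.46$ and $\gamma_*\approx16.08$. And Proposition~\ref{prop:low} uses an isolated boundary point, so it does not decide whether a smooth domain in two or three dimensions admits a cliff with energy bounded from below.

\begin{thebibliography}{99}

\bibitem{AeS} R.~Andrade e Silva, ``Perfect quantum reflection from a cliff: a potential unbounded from below,'' arXiv:2407.11137.

\bibitem{RR} J.~Rauch and M.~Reed, ``Two examples illustrating the differences between classical and quantum mechanics,'' \emph{Commun. Math. Phys.}, vol.~29, pp.~105--111, 1973.

\bibitem{ET} M.~S.~P. Eastham and M.~L. Thompson, ``On the limit-point, limit-circle classification of second-order ordinary differential equations,'' \emph{Quart. J. Math.}, vol.~24, pp.~531--535, 1973.

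\bibitem{AEM} F.~V. Atkinson, M.~S.~P. Eastham, and J.~B. McLeod, ``The limit-point, limit-circle nature of rapidly oscillating potentials,'' MRC Technical Summary Report 1676, University of Wisconsin--Madison, 1976.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

\bibitem{BMS} M.~Braverman, O.~Milatovic, and M.~Shubin, ``Essential self-adjointness of Schr\"odinger-type operators on manifolds,'' \emph{Russian Math. Surveys}, vol.~57, pp.~641--692, 2002.

\bibitem{NN} G.~Nenciu and I.~Nenciu, ``On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\R^n$,'' \emph{Ann. Henri Poincar\'e}, vol.~10, pp.~377--394, 2009.

\bibitem{PRS} D.~Prandi, L.~Rizzi, and M.~Seri, ``Quantum confinement on non-complete Riemannian manifolds,'' \emph{J. Spectr. Theory}, vol.~8, pp.~1221--1280, 2018.

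\bibitem{Bru} A.~G. Brusentsev, ``A remark on essential self-adjointness of nonsemi-bounded elliptic operators in $L_2(G)$,'' \emph{Mat. Fiz. Anal. Geom.}, vol.~6, pp.~234--244, 1999.

\bibitem{Weyl} H.~Weyl, ``\"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die zugeh\"origen Entwicklungen willk\"urlicher Funktionen,'' \emph{Math. Ann.}, vol.~68, pp.~220--269, 1910.

\bibitem{Kuc} P.~Kuchment, ``An overview of periodic elliptic operators,'' \emph{Bull. Amer. Math. Soc.}, vol.~53, pp.~343--414, 2016.

\bibitem{BCZ} A.-S. Bonnet-Ben Dhia, P.~Ciarlet Jr., and C.~M. Zw\"olf, ``Time harmonic wave diffraction problems in materials with sign-shifting coefficients,'' \emph{J. Comput. Appl. Math.}, vol.~234, pp.~1912--1919, 2010.

\bibitem{CT} J.~M. Combes and L.~Thomas, ``Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,'' \emph{Commun. Math. Phys.}, vol.~34, pp.~251--270, 1973.

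\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{PR} E.~S. Pyatnitskiy and L.~B. Rapoport, ``Criteria of asymptotic stability of differential inclusions and periodic motions of time-varying nonlinear control systems,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~43, pp.~219--229, 1996.

\bibitem{HM} D.~Holcman and M.~Margaliot, ``Stability analysis of second-order switched homogeneous systems,'' \emph{SIAM J. Control Optim.}, vol.~41, pp.~1609--1625, 2003.

\bibitem{BL} H.~Brezis and P.-L. Lions, ``A note on isolated singularities for linear elliptic equations,'' in \emph{Mathematical Analysis and Applications, Part A}, pp.~263--266, Academic Press, 1981.

\bibitem{DFP} B.~Devyver, M.~Fraas, and Y.~Pinchover, ``Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon,'' \emph{J. Funct. Anal.}, vol.~266, pp.~4422--4489, 2014.

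\bibitem{Mir} C.~Miranda, \emph{Partial Differential Equations of Elliptic Type}. Springer, 2nd ed., 1970.

\bibitem{KK} A.~Khrabustovskyi and E.~Khruslov, ``Creating and controlling band gaps in periodic media with small resonators,'' arXiv:2212.08100.

\end{thebibliography}

\end{document}
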